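# Small agreeable sets by linear algebra mod 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suksompong proved that any $n$ players with monotonic preferences over $m$ items have a common agreeable set of at most $\min(\lfloor (m+n)/2\rfloor,m)$ items, and that this bound is tight. The known proofs invoke the Lovász–Kneser theorem or consensus halving, which rest on the Borsuk–Ulam theorem or Tucker's lemma. We give a proof of about a page that invokes no outside theorem. It uses one matrix over $\mathbb F_2$, two explicit vectors and one identity. Kneser's conjecture follows in a few more lines.

## 1. The theorem and its known proofs

Let $m,n\ge1$. The items are $[m]=\{1,\dots,m\}$, and $\overline X=[m]\setminus X$. Each of $n$ players has a complete, transitive preference $\succeq_i$ on the subsets of $[m]$. Preferences are *monotonic*: $Y\succeq_i X$ whenever $Y\supseteq X$.

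A set $X$ is *agreeable* to player $i$ if $X\succeq_i\overline X$. Every superset $Y$ of an agreeable set $X$ is agreeable, because $Y\succeq_i X\succeq_i\overline X\succeq_i\overline Y$.

The following is the main theorem of Suksompong [14, Theorem 2]; see also [11].

**Theorem.** *Some set of size at most*
$$\min\left(\left\lceil\frac{m+n-1}{2}\right\rceil,\,m\right)=\min\left(\left\lfloor\frac{m+n}{2}\right\rfloor,\,m\right)$$
*is agreeable to all $n$ players. For all $m$ and $n$ there are monotonic preferences for which no smaller set is agreeable to all players.*

**Previous proofs.** Suksompong deduces the upper bound from Kneser's conjecture. Lovász [10] proved that conjecture using the Borsuk–Ulam theorem, and Bárány [1] and Greene [7] shortened the deduction. Matoušek [12] derived it from Tucker's lemma, and obtained a self-contained combinatorial proof by specializing the path-following argument of Freund and Todd [5].

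Goldberg, Hollender, Igarashi, Manurangsi and Suksompong [6] gave a second short proof of the upper bound. They extend the preferences to fractional sets, apply the consensus halving theorem of Simmons and Su [13], and round. Consensus halving is itself proved from Borsuk–Ulam or Tucker's lemma. Haviv [8] later used this approach to prove Kneser-type theorems.

These deductions are short because the cited result does the hard part. In fact, the Theorem implies Kneser's conjecture almost immediately (Section 4). The simplest complete proof I know from the literature is Suksompong's reduction followed by Matoušek's argument.

**What is new.** The contribution is a direct proof of the full Theorem, contained in Sections 2 and 3. To my knowledge, it is also a new proof of Kneser's conjecture. The key step is identity (2) below, which handles the players one at a time. Section 5 compares the proof with earlier ones and credits its ingredients.

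## 2. A walk in the cube

Write $X+Y$ for symmetric difference. Write $X+j$ for $X+\{j\}$, the result of *flipping* item $j$.

**Lemma.** *Let $f_1,\dots,f_n:2^{[m]}\to\mathbb F_2$ satisfy $f_i(\overline X)\ne f_i(X)$ for all $i$ and $X$. Then there are sets $X_0,\dots,X_n$, each obtained from the previous one by flipping one item, such that*
$$f_i(X_{i-1})\ne f_i(X_i)\qquad(i=1,\dots,n).$$

**Proof.** We may assume that $m$ is odd. Otherwise, add an item that every $f_i$ ignores. The resulting walk never flips this item, so it can be deleted afterwards.

On the vector space of functions $u:2^{[m]}\to\mathbb F_2$, define the linear map
$$(Nu)(X)=u(X+1)+u(X+2)+\dots+u(X+m)+u(\overline X). \tag{1}$$
The matrix of $N$ is symmetric. Also $N^2=0$. Indeed, $N$ is a sum of $m+1$ commuting involutions, so in $N^2$ the cross terms cancel in pairs, leaving $(m+1)I=0$.

Call $u$ *good* if $Nu=0$ and $u$ is not in the image of $N$. In particular, a good function is nonzero.

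*Step 1: a good function exists.* Let $P$ consist of all unions of some of the pairs $\{1,2\},\{3,4\},\dots,\{m-2,m-1\}$. Let $Q$ consist of all unions of some of the pairs $\{2,3\},\{4,5\},\dots,\{m-1,m\}$. Both families contain $\emptyset$ and are closed under $+$. Let $p$ and $q$ be their indicator functions.

For $u=p$, the terms of (1) cancel in pairs:
$$p(X+1)=p(X+2),\quad p(X+3)=p(X+4),\quad\dots,\quad p(X+m)=p(\overline X),$$
because in each pair the two arguments differ by a member of $P$. So $Np=0$. Reversing the order of the items gives $Nq=0$.

The least element of a nonempty set is odd if the set lies in $P$, and even if it lies in $Q$. Hence $P\cap Q=\{\emptyset\}$, and
$$\langle p,q\rangle:=\sum_X p(X)q(X)=1.$$
But $\langle Nv,q\rangle=\langle v,Nq\rangle=0$ for every $v$. So $p$ is not in the image of $N$, and $p$ is good.

*Step 2: goodness is preserved.* Put $u_0=p$, and for $i=1,\dots,n$ define
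$$u_i(X)=\sum_{j=1}^m\bigl(f_i(X)+f_i(X+j)\bigr)\,u_{i-1}(X+j).$$
Suppose $u_{i-1}$ is good, and abbreviate $u=u_{i-1}$ and $f=f_i$. Applying (1) to $u$ and to the pointwise product $fu$ gives
$$\sum_j u(X+j)=u(\overline X),\qquad \sum_j (fu)(X+j)=(N(fu))(X)+f(\overline X)u(\overline X).$$
Multiply the first equation by $f(X)$ and add the second. Since $f(X)+f(\overline X)=1$, we obtain
$$\boxed{\,u_i=\overline u+N(fu)\,},\qquad\text{where }\overline u(X):=u(\overline X). \tag{2}$$
The map $u\mapsto\overline u$ is a linear involution that commutes with $N$, so $\overline u$ is good. Adding an element of the image of $N$ keeps it good, because $N^2=0$. Thus $u_i$ is good. By induction $u_n$ is good, so $u_n\ne0$.

*Step 3: read off the walk.* Choose $X_n$ with $u_n(X_n)=1$. If $i\ge1$ and $u_i(X_i)=1$, then some term in the sum defining $u_i(X_i)$ is nonzero. That term gives a set $X_{i-1}=X_i+j$ with $f_i(X_{i-1})\ne f_i(X_i)$ and $u_{i-1}(X_{i-1})=1$. Apply this for $i=n,\dots,1$. $\square$

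## 3. Proof of the Theorem

**Upper bound.** For each player $i$ and each complementary pair $\{X,\overline X\}$, select one member that is agreeable to $i$. Let $f_i$ be $1$ on the selected member and $0$ on the other. Take the walk given by the Lemma, and put
$$T=X_0\cup\dots\cup X_n,\qquad T'=\overline{X_0}\cup\dots\cup\overline{X_n}.$$

Since $f_i(X_{i-1})\ne f_i(X_i)$, one of the sets $X_{i-1},X_i$ is agreeable to $i$, and so is the complement of the other. The first is contained in $T$ and the second in $T'$. So $T$ and $T'$ are both agreeable to every player.

At most $n$ items are ever flipped, and every other item lies in exactly one of $T$ and $T'$. Hence $|T|+|T'|\le m+n$. The smaller of the two sets has at most $\lfloor(m+n)/2\rfloor$ items, and of course at most $m$.

**Tightness.** We use the example from [14]. Let $r=\min(m,n)$. Each player $i<r$ values a set at $1$ if it contains item $i$, and at $0$ otherwise. The remaining players value $X$ at $|X\cap\{r,\dots,m\}|$.

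A set agreeable to everyone contains $1,\dots,r-1$ and at least half of the other items. Its size is therefore at least
$$r-1+\left\lceil\frac{m-r+1}{2}\right\rceil=\left\lfloor\frac{m+r}{2}\right\rfloor=\min\left(\left\lfloor\frac{m+n}{2}\right\rfloor,m\right).\qquad\square$$

## 4. Two consequences

Neither consequence is needed for the proof above.

**Corollary 1** (Kneser's conjecture; Lovász [10]). *Let $m\ge2k\ge2$. If the $k$-subsets of $[m]$ are coloured with $n=m-2k+1$ colours, then two disjoint $k$-sets have the same colour.*

*Proof.* Let player $i$ value a set at $1$ if it contains a $k$-set of colour $i$, and at $0$ otherwise. The Theorem gives a set $T$, agreeable to everyone, with $|T|\le m-k$. So $\overline T$ contains a $k$-set, say of colour $i$. Since $T\succeq_i\overline T$, the set $T$ also contains a $k$-set of colour $i$. $\square$

The consensus halving proof gives some extra structure, and our proof recovers it. A *block* of a set is a maximal run of consecutive items in it.

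**Corollary 2** (Goldberg et al. [6]). *The set in the Theorem can be chosen to have at most $\lfloor n/2\rfloor+1$ blocks.*

*Proof.* We bound the number of blocks of both $T$ and $T'$. We may take $m$ odd, since deleting a dummy last item creates no new block.

By (2), $u_n$ differs from $p$ or from $\overline p$ by an element of the image of $N$. So $\langle u_n,q\rangle=1$ or $\langle u_n,\overline q\rangle=1$. In Step 3 we can therefore choose $X_n$ with $X_n\in Q$ or $\overline{X_n}\in Q$. Also $X_0\in P$, because $u_0(X_0)=1$. Thus, for $1\le j<m$, items $j$ and $j+1$ are both in or both out of $X_0$ when $j$ is odd, and both in or both out of $X_n$ when $j$ is even.

Suppose $a\in T$ has a neighbour $a\pm1$ in $\overline T$. Then $a$ is absent from $X_0$ or from $X_n$, so it is flipped at least once. If both its neighbours lie in $\overline T$, then $a$ is absent from both $X_0$ and $X_n$, so it is flipped at least twice.

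If $T$ has $b$ blocks, at least $2b-2$ pairs of consecutive items have one item in $T$ and the other in $\overline T$. Each such pair accounts for a separate flip, so $2b-2\le n$. The same argument applied to the complemented walk handles $T'$. $\square$

## 5. Comparison and credit

**Why the proof is simpler.** Written out in full, the earlier proofs have three layers:

1. A proof of Borsuk–Ulam or of Tucker's lemma.
2. A deduction of Kneser's conjecture or of consensus halving.
3. A reduction from agreeable sets.

Matoušek's self-contained argument merges the first two layers. It still needs the simplices of a subdivided cross-polytope, a labelling of their vertices, an auxiliary graph on suitably labelled simplices, and a case analysis of the degrees in that graph.

The present proof works only with functions on sets of items. It needs no triangulation, chains of signed sets, continuous extension or general position argument. The work of the first two layers is done by the pairwise cancellation in Step 1 and by identity (2).

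Like the earlier proofs, this one does not give a polynomial-time algorithm for general $n$. The separate algorithms in [14], for two or three players with responsive preferences, are not treated here.

**Sources of the ingredients.**

- The matrix $N$ is the adjacency matrix of the folded cube. MacKay, Mitchison and Shokrollahi used the relation $N^2=0$ to construct quantum codes, as described in [2]. Couvreur, Delfosse and Zémor [2] proved that $\ker N/\operatorname{im}N$ has dimension $2^{(m+1)/2}$ for odd $m\ge3$. We need only that this space is nonzero, which Step 1 proves directly.
- Giving the disputed items to both sides and keeping the smaller side is the rounding idea of [6].
- The Lemma is a discrete statement of Borsuk–Ulam type, in the spirit of Fan's cubical lemmas [4]. In homological language, (2) is a chain homotopy between the map $u_{i-1}\mapsto u_i$ and complementation. No homology theory is needed to check it.
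- Using a cube matrix with a very simple square recalls Huang's proof of the sensitivity conjecture [9]. Parity arguments have also recently settled Norine's conjecture on antipodal edge-colourings of the cube [15, 3].
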